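\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Gaps in spectra and universal expansions below the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the sums of distinct powers of a real number $q\in(1,2)$ and the expansions of real numbers in base $q$. We
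  show that, for $q\le\sqrt2$, the gaps between consecutive sums tend to zero if and only if $q$ is not a Pisot number.
  In particular, they tend to zero for every $q$ below the smallest Pisot number, as Erd\H{o}s and Jo\'o suggested. We
  prove that every point of $(0,1/(q-1))$ has a universal expansion whenever $q$ is less than the golden ratio and is
  not a Perron number. This covers all transcendental and all rational bases in that range, and the golden ratio cannot
  be replaced by a larger number. As a consequence, the gaps tend to zero for every Garsia number below the golden
  ratio, including some that exceed $\sqrt2$.
\end{abstract}

\section{Introduction}
Fix a real base $q$ between $1$ and $2$, and form all finite sums of distinct powers $1,q,q^2,\ldots$. The first $n$
powers give $2^n$ sums in an interval of length about $q^n$, so one expects the sums to crowd together as they grow.
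They form the \emph{spectrum} of $q$, and $L(q)$ denotes the upper limit of the distances between its consecutive
elements. The notions used in this introduction are defined in Section~\ref{sec:basics}.

Erd\H{o}s, Jo\'o, and Komornik \cite{EJK} asked for which bases $L(q)=0$. Two obstructions are known: we have $L(q)>0$
if $q$ is a Pisot number, and also if $q$ is at least the golden ratio $\varphi$. Erd\H{o}s and Jo\'o suggested in 1991
that $L(q)=0$ for all $q$ below the smallest Pisot number $\theta_0\approx1.3247$; see \cite{Bloom}. Erd\H{o}s and
Komornik \cite{EK} proved that $L(q)=0$ for $q\le 2^{1/4}$, with one possible exception, and Akiyama and Komornik
\cite{AK} reached $2^{1/3}\approx1.2599$. The best result known to us is due to Feng \cite{Feng}: $L(q)=0$ if
$q<\sqrt2$ and $q^2$ is not a Pisot number. It leaves out the square roots of Pisot numbers, infinitely many of which
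lie between $2^{1/3}$ and $\theta_0$.

A companion problem concerns \emph{universal} expansions, those in which every finite binary word occurs. If $L(q)=0$,
then every $x\in(0,1/(q-1))$ has a universal expansion \cite{EK}, and for every $q\in(1,2)$ almost every $x$ has one
\cite{Sidorov}. The results for all $x$ that we know of come from results on $L(q)$ and stop at $\sqrt2$. The reason is
that their proofs reserve the digits in even positions for creating small differences and let the remaining digits
represent $x$, which requires $q^2\le2$.

Our starting point is an argument of Massuir, Peltom\"aki, and Rigo \cite{MPR}, which builds on a lemma of Schmidt
\cite{Schmidt}. They take the digits of an expansion in a non-Pisot base and evaluate them at a conjugate of modulus
greater than $1$. The series still converges, and a discrepancy in the first digits, which the tail is too small to
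repair, shows that the expansion is aperiodic. We apply this test to two expansions of the same number, where a
discrepancy shows that their remainders can never become equal again. Conjugates were used for the lower limit of the
gaps in \cite{AK,SS}, where the number being expanded can be chosen freely. Here it is imposed on us.

We first determine the bases $q\le\sqrt2$ with $L(q)=0$: they are exactly those that are not Pisot numbers
(Theorem~\ref{thm:sqrt2}). This confirms the suggestion of Erd\H{o}s and Jo\'o. The bases left out by Feng are those
having $-q$ as a conjugate, and we treat them by a short deduction from a theorem of Barge \cite{Barge}.

The main new argument goes past $\sqrt2$. We show that if $q<\varphi$ is not a Perron number, then every
$x\in(0,1/(q-1))$ has a universal expansion (Theorem~\ref{thm:universal}). For transcendental or rational $q$, this
property is therefore equivalent to $q<\varphi$. For the same bases, the polynomials with coefficients $\pm1$ take a
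dense set of values at $q$, which Peres and Solomyak \cite{PS} proved for almost every $q\in(\sqrt2,2)$. We also deduce
that $L(q)=0$ for all Garsia numbers below $\varphi$ (Theorem~\ref{thm:garsia}). As far as we know, these give the first
bases above $\sqrt2$ with $L(q)=0$.

We do not solve the gap problem on the whole interval $(\sqrt2,\varphi)$. There we obtain $L(q)=0$ only for Garsia
numbers, and the problem of universal expansions remains open for a countable set of Perron numbers.

The plan is the following. Section~\ref{sec:basics} collects notation and elementary facts on remainders.
Section~\ref{sec:sqrt2} deals with the gaps for $q\le\sqrt2$, and Section~\ref{sec:universal} with universal
expansions. In Section~\ref{sec:garsia}, we return to the gaps for Garsia numbers.

\section{Basics}\label{sec:basics}
\subsection{Background on Spectra}
Throughout the paper, $1<q<2$ and $\varphi=(1+\sqrt5)/2$. We refer to \cite{Bugeaud} for background on Pisot numbers
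and on expansions in real bases.

\begin{definition}
  Let $X_n=\{\sum_{i=0}^{n-1}a_iq^i\mid a_i\in\{0,1\}\}$. The \emph{spectrum} of $q$ is the set
  $X=\bigcup_nX_n$. Writing $X=\{y_0<y_1<\cdots\}$, we set $L(q)=\limsup_{k\to\infty}(y_{k+1}-y_k)$.
\end{definition}

Thus $L(q)=0$ if and only if the distance from $y$ to $X$ tends to $0$ as $y\to+\infty$.

A real algebraic integer $q>1$ is a \emph{Pisot number} if its other conjugates have modulus less than $1$, and a
\emph{Perron number} if they have modulus less than $q$. It is a \emph{Garsia number} if its norm is $\pm2$ and all its
conjugates have modulus greater than $1$. We say that $q$ \emph{satisfies a relation} if it is a root of a nonzero
polynomial with coefficients in $\{-1,0,1\}$. Such a number is an algebraic unit. Hence transcendental numbers, rational
numbers in $(1,2)$, and Garsia numbers satisfy no relation.

If $q$ is a Pisot number, then the distances between distinct points of $X$ are bounded away from zero \cite{Garsia},
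so $L(q)>0$.

\subsection{Remainders}
Let $M=1/(q-1)$ and $I=(0,M)$. An \emph{expansion} of $x$ is a binary sequence $(a_i)_{i\ge1}$ with
$x=\sum a_iq^{-i}$. It is \emph{universal} if it contains every finite binary word as a factor.

\begin{definition}
  For a binary word $u=u_1\cdots u_n$, let $T_u(x)=q^nx-\sum_{i=1}^nu_iq^{n-i}$. The word $u$ is \emph{admissible} at
  $x\in I$ if $T_u(x)\in I$, and $T_u(x)$ is then a \emph{remainder} of $x$. The set of all remainders of $x$ is denoted
  by $R(x)$. A sequence all of whose prefixes are admissible at $x$ is a \emph{proper expansion} of $x$.
\end{definition}

The inverses of $T_0$ and $T_1$ map $I$ into $I$, so prefixes of admissible words are admissible. The points at which a
given word is admissible form a nonempty open interval. The digit $0$ is admissible if and only if $x<M/q$, and the
digit $1$ if and only if $x>1/q$. Both are admissible on the \emph{switch region} $S=(1/q,M/q)$. Since $qM=M+1$, the
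reflection $x\mapsto M-x$ exchanges the two digits.

We set $\rho=(M-1)/4$ and
\begin{equation*}
  J=[2\rho,M-2\rho]=\left[\tfrac{M-1}2,\tfrac{M+1}2\right],\qquad J^*=[\rho,M-\rho].
\end{equation*}
The \emph{central rule} chooses the digit $1$ if $x\ge M/2$ and the digit $0$ otherwise.

\begin{lemma}\label{lem:central}
  The central rule chooses an admissible digit. It maps $J$ into $J$ and $J^*$ into $J^*$, and it brings any compact
  subset of $I$ into $J$ in a bounded number of steps.
\end{lemma}
\begin{proof}
  By symmetry, suppose that $t=x-M/2\ge0$. The rule replaces $t$ by $qt-1/2$. If $t\le1/2$, then the new value is in
  $[-1/2,1/2]$. If $1/2<t<M/2$, then it is in $(0,t)$, and $M/2-t$ has been multiplied by $q$.
\end{proof}

In particular, every $x\in I$ has a proper expansion. The next fact, used already in \cite{EJK}, is the source of the
bound $\varphi$.

\begin{lemma}\label{lem:switch}
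  Let $q<\varphi$ and $x\in I$. If $x<M/q$, then $T_{0^a}(x)\in S$ for some $a\ge0$. If $x>1/q$, then $T_{1^b}(x)\in S$
  for some $b\ge0$.
\end{lemma}
\begin{proof}
  If $x\le1/q$, then the first of the numbers $q^ax$ to exceed $1/q$ is at most $1$, and $1<M/q$ because $q(q-1)<1$.
  The second claim follows by symmetry.
\end{proof}

\begin{example}\label{exa:golden}
  Let $q\ge\varphi$ and $x=1/(q^2-1)$. Then $x\le1/q$ and $qx\ge M/q$, so $(01)^\omega$ is the only proper expansion of
  $x$. An expansion that is not proper ends in $0^\omega$ or $1^\omega$. Hence $x$ has no universal expansion.
\end{example}

The two statements below go back to \cite{EK}; see also \cite{Baker}.

\begin{lemma}\label{lem:dense}
  If $L(q)=0$, then $R(x)$ is dense in $I$ for all $x\in I$. If $R(x)$ is dense in $I$ for all $x\in I$, then every
  $x\in I$ has a universal expansion.
\end{lemma}
\begin{proof}
  Suppose that $L(q)=0$, and let $V\subset I$ be an open interval. After applying $T_1$ several times, we may assume
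  that $x<1$. For large $n$, the interval $q^nx-V$ contains a point of $X$. This point is less than $q^n$, so it belongs
  to $X_n$. Therefore $R(x)$ meets $V$.

  For the second claim, enumerate the finite words. From the current remainder, move to a remainder at which the next
  word is admissible, read that word, and continue.
\end{proof}

\section{Gaps up to \texorpdfstring{$\sqrt2$}{sqrt 2}}\label{sec:sqrt2}
We shall complete the following result.

\begin{proposition}[Feng \cite{Feng}]\label{pro:feng}
  If $1<q<\sqrt2$ and $q^2$ is not a Pisot number, then $L(q)=0$.
\end{proposition}

\begin{theorem}\label{thm:sqrt2}
  Let $1<q\le\sqrt2$. Then $L(q)=0$ if and only if $q$ is not a Pisot number.
\end{theorem}

The proof uses the following facts about a Pisot number $\beta\in(1,2)$. Let $Y$ be the set of nonnegative
$\beta$-integers, that is, of the numbers whose greedy expansion in base $\beta$ has no fractional part. They are sums
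of distinct nonnegative powers of $\beta$. The distances between consecutive points of $Y$ take finitely many values,
all in $\Z[\beta]$, and they are arranged according to the fixed point of a primitive substitution, the
$\beta$-substitution \cite{Fabre}. Let $(\Omega,(\phi_t)_{t\in\R})$ be the translation flow on the associated space of
tilings of the line. Some tiling $\omega\in\Omega$ has $Y$ as its set of nonnegative vertices.
\begin{enumerate}[(a)]
  \item The flow is minimal and uniquely ergodic. If $\alpha\in\R$ is an eigenvalue and $r$ is the distance between
        two tiles of the same type, then $e^{2\pi i\alpha r\beta^n}\to1$ \cite{Solomyak}.
  \item If $\xi\in\R$ and $e^{2\pi i\xi\beta^n}\to1$, then $\xi\in\Q(\beta)$. This is Pisot's theorem; see
        \cite{Bugeaud}.
  \item The flow has pure discrete spectrum. This is Barge's theorem \cite{Barge}.
\end{enumerate}
By (a) and (b), all the eigenvalues lie in $\Q(\beta)$.

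\begin{proof}[Proof of Theorem~\ref{thm:sqrt2}]
  We have seen that $L(q)>0$ for Pisot numbers. For $q=\sqrt2$, we have $X=\N+\sqrt2\,\N$, and $L(q)=0$ because the
  multiples of $\sqrt2$ are dense modulo $1$. By Proposition~\ref{pro:feng}, it remains to treat the case where
  $q<\sqrt2$ is not a Pisot number but $\beta=q^2$ is one.

  We claim that $q\notin\Q(\beta)$, or equivalently that $-q$ is a conjugate of $q$. Otherwise $\Q(q)=\Q(\beta)$, and
  every embedding of this field other than the identity sends $q$ to a square root of a number of modulus less than
  $1$. Then $q$ would be a Pisot number.

  The eigenvalues of the flow $(\phi_{-t/q})_{t\in\R}$ lie in $q^{-1}\Q(\beta)$, and by the claim this set meets
  $\Q(\beta)$ only at $0$. Consider a probability measure on $\Omega\times\Omega$ that is invariant under
  $\phi_t\times\phi_{-t/q}$. Both of its marginals equal the invariant measure of $\Omega$. The product of an
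  eigenfunction of the first coordinate and an eigenfunction of the second has nonzero eigenvalue, and hence integral
  zero, unless both are constant. By (c), the measure is the product measure. Thus the flow
  $\phi_t\times\phi_{-t/q}$ is uniquely ergodic.

  Let $\varepsilon>0$. For a tiling $\omega'$ whose vertex set is at distance $d$ from the origin, put
  $g(\omega')=\max(0,\varepsilon-d)$. The function $g$ is continuous and has a positive mean $m$. Ergodic averages of
  continuous functions converge uniformly in a uniquely ergodic flow. Taking $(\omega,\phi_{y/q}\omega)$ as the
  starting point, we obtain
  \begin{equation*}
    \lim_{y\to+\infty}\frac1y\int_0^yg(\phi_t\omega)\,g(\phi_{(y-t)/q}\,\omega)\,dt=m^2>0.
  \end{equation*}
  Hence, for every large $y$, there are $t\in[0,y]$ and $a,b\in Y$ such that $|t-a|<\varepsilon$ and
  $|(y-t)/q-b|<\varepsilon$. Then $|y-(a+qb)|<3\varepsilon$. The number $a$ is a sum of distinct even powers of $q$,
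  and $qb$ is a sum of distinct odd powers, so $a+qb\in X$. Therefore $L(q)=0$.
\end{proof}

The smallest Pisot number is the real root $\theta_0$ of $x^3-x-1$ \cite{Siegel}, and $\theta_0<\sqrt2$. This gives the
threshold proposed by Erd\H{o}s and Jo\'o.

\begin{corollary}
  We have $L(q)=0$ for all $q\in(1,\theta_0)$, while $L(\theta_0)>0$.
\end{corollary}

\section{Universal Expansions}\label{sec:universal}
By Theorem~\ref{thm:sqrt2} and Lemma~\ref{lem:dense}, all points of $I$ have universal expansions when $q\le\sqrt2$ is
not a Pisot number. Example~\ref{exa:golden} shows that this fails for every $q\ge\varphi$. The aim of this section is
to treat the bases in between.

\begin{theorem}\label{thm:universal}
  Let $1<q<\varphi$, and suppose that one of the following conditions holds:
  \begin{enumerate}[(i)]
    \item $q$ satisfies no relation;
    \item $q$ is not a Perron number;
    \item $q$ is algebraic and has a conjugate $\gamma$ that is real and less than $-1$, or that satisfies
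          $(|\gamma|^2-1)(|\gamma-2|^2-1)>1$.
  \end{enumerate}
  Then, for every $x\in I$, the set $R(x)$ is dense in $I$ and $x$ has a universal expansion.
\end{theorem}

The proof has two parts. We show that the remainders are dense as soon as every point admits two words that never lead
to a common remainder. Then we produce such words by means of conjugates.

\begin{definition}
  Two binary words $u$ and $v$ of the same length \emph{never merge} if $T_{uu'}\ne T_{vv'}$ for all binary words $u'$
  and $v'$ of equal length.
\end{definition}

The maps $T_{uu'}$ and $T_{vv'}$ have the same slope, so they differ at every point if they differ at all. The property
is kept when both words are extended on the right by words of equal length, or on the left by the same word.

\begin{proposition}\label{pro:dense}
  Suppose that at every point of $I$ there are two admissible words that never merge. Then $R(x)$ is dense in $I$ for
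  every $x\in I$.
\end{proposition}

The strategy is to let a sumset have larger dimension than the set containing it, as in Hochman's work on self-similar
sets \cite{Hochman}. Growth of sumsets of porous sets is known from his inverse theorem; see \cite{FHY}. We need a
version whose loss does not depend on the number of scales, and we prove it by an induction in the spirit of
\cite{MRSZ}.

Let $r\ge1$. A set $A\subset\R$ is \emph{$r$-porous} if, for all $a<a'$ in $A$, the interval $[a,a']$ contains an open
interval of length $(a'-a)/r$ that is disjoint from $A$. Subsets and affine images of $r$-porous sets are $r$-porous. A
set is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$.

\begin{lemma}\label{lem:sumset}
  Let $s=\lfloor4r^2\rfloor+1$. If $A$ and $B$ are finite, $\delta$-separated, and $r$-porous, then $A+B$ contains a
  $\delta/2$-separated set with at least $|A|\,|B|^{1/s}$ elements.
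\end{lemma}
\begin{proof}
  We use induction on $|B|$. The claim is clear if $A$ is empty or $|B|\le1$. Otherwise, let $D=\diam B$, and let $g$ be
  the largest distance between consecutive points of $B$. Then $g\ge\delta$ and $g\ge D/r$. A gap of length $g$ splits
  $B$ into a left part $B_1$ and a right part $B_2$. Reflecting both sets if necessary, we assume that
  $|B_1|\ge|B_2|$.

  Cut $A$ at each gap longer than $2D$. The sums of $B$ with different pieces are at distance more than $D\ge\delta$
  from each other, so it suffices to treat one piece. We may thus assume that $A$ has no gap longer than $2D$. By
  porosity, $\diam A\le2rD\le2r^2g$. Cover $A$ by $s$ consecutive half-open intervals of length $g/2$, and let
  $A_1,\ldots,A_s$ be the corresponding parts of $A$, from left to right. For each $i$, the sets
  \begin{equation*}
    (A_1\cup\cdots\cup A_i)+B_1\quad\text{and}\quad(A_i\cup\cdots\cup A_s)+B_2
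  \end{equation*}
  are at distance at least $g/2\ge\delta/2$. Put $p_i=|A_i\cup\cdots\cup A_s|/|A|$, so that $p_1=1$ and $p_{s+1}=0$,
  and put $t=(|B_2|/|B_1|)^{1/s}\le1$. By the induction hypothesis, $A+B$ contains a $\delta/2$-separated set with at
  least
  \begin{equation*}
    |A|\,|B_1|^{1/s}\,(1+tp_i-p_{i+1})
  \end{equation*}
  elements. The sum $\sum_{i=1}^st^{s-i}(tp_i-p_{i+1})$ telescopes to $t^s$, so $tp_i-p_{i+1}\ge t^s/s$ for some $i$.
  For this $i$, we have
  \begin{equation*}
    |B_1|^{1/s}(1+tp_i-p_{i+1})\ge|B_1|^{1/s}(1+t^s/s)\ge|B_1|^{1/s}(1+t^s)^{1/s}=|B|^{1/s}.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dense}]
  Let $K$ be the closure of $R(x)$ in $I$, and assume for a contradiction that $K\ne I$. Since admissibility is an open
  condition, $K$ is \emph{invariant}: if $y\in K$ and $u$ is admissible at $y$, then $T_u(y)\in K$. By
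  Lemma~\ref{lem:central}, the set $K^*=K\cap J^*$ is nonempty.

  Let us first check that $K$ contains no open interval. An open interval inside $(0,M/q)$ or inside $(1/q,M)$ is
  mapped by $T_0$ or $T_1$ to a subinterval of $I$ that is $q$ times longer. This cannot go on forever, so if $K$
  contains an open interval, then it contains $S$. It then contains $T_1(S)=(0,M-1)$ and, by applying $T_0$ repeatedly,
  all of $I$.

  Next we show that $K^*$ is porous. Since $K$ is nowhere dense, there is $\eta>0$ such that every subinterval of $I$ of
  length at least $\rho/q$ contains an open interval of length $\eta$ disjoint from $K$. Let $U\subset J^*$ be an
  interval of positive length. If $|U|\ge\rho/q$, let $u$ be the empty word. Otherwise, choose $n$ such that
  $\rho/q\le q^n|U|<\rho$, and let $u$ consist of the first $n$ digits given by the central rule at the midpoint of $U$.
  The midpoint stays in $J^*$, so in both cases $T_u(U)$ is a subinterval of $I$ of length at least $\rho/q$. Pulling
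  back an interval of length $\eta$ and using invariance, we find in $U$ an open interval of length at least
  $\eta|U|/M$ that is disjoint from $K$. Hence $K^*$ is $r$-porous with $r=M/\eta$. Let $s$ be as in
  Lemma~\ref{lem:sumset}.

  We now count remainders. By hypothesis and compactness, $J^*$ is covered by finitely many compact intervals, on each
  of which two fixed words that never merge are admissible. Extending these words by the central rule, we obtain an
  integer $N$ with the following property: at each $y\in J^*$ there are two words of length $N$ that never merge and
  whose remainders lie in $J$. Apply this property $j$ times in succession. Two of the resulting $2^j$ words share some
  blocks and then continue with blocks that never merge, so their remainders differ. Thus every $y\in J^*$ has a set
  $B_j(y)\subset J$ of $2^j$ remainders given by words of length $jN$.

  Let $P(\delta)$ be the largest cardinality of a $\delta$-separated subset of $K^*$. Keeping every other point of a
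  separated set shows that $P(\delta/2)\le2P(\delta)$. Fix $j$, put $n=jN$, and let $\delta_n$ be the least distance
  between distinct points of $X_n$. Each set $B_j(y)$ lies in $q^ny-X_n$, so it is $\delta_n$-separated.

  Let $\delta\le\delta_n$, and let $E\subset K^*$ be a $\delta q^{-n}$-separated set with $P(\delta q^{-n})$ points. The
  open intervals of radius $\rho q^{-n}$ centered at the points of a maximal $\rho q^{-n}$-separated subset of $K^*$
  cover $K^*$. One of them, centered at $y\in K^*$ say, contains a subset $E'$ of $E$ with
  $|E'|\ge P(\delta q^{-n})/P(\rho q^{-n})$. Set
  \begin{equation*}
    A=q^n(E'-y)\subset(-\rho,\rho),\qquad B=B_j(y)\subset K\cap J.
  \end{equation*}
  Both sets are $\delta$-separated and $r$-porous. If $e\in E'$ and $T_u(y)\in B$ with $|u|=n$, then
  $T_u(e)=T_u(y)+q^n(e-y)$ lies in $J^*$, and so in $K^*$ by invariance. Therefore $A+B\subset K^*$, and
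  Lemma~\ref{lem:sumset} gives $2P(\delta)\ge2^{j/s}|E'|$. In other words,
  \begin{equation}\label{eq:packing}
    P(\delta q^{-n})\le2^{1-j/s}\,P(\rho q^{-n})\,P(\delta)\qquad\text{for all }\delta\le\delta_n.
  \end{equation}

  Let $d=\limsup_{\delta\to0}\log P(\delta)/\log(1/\delta)$, which belongs to $[0,1]$. Iterating \eqref{eq:packing}
  with $j$ fixed and using the monotonicity of $P$, we get
  \begin{equation*}
    d\,jN\log q\le(1-j/s)\log2+\log P(\rho q^{-jN}).
  \end{equation*}
  Divide by $j$ and let $j$ tend to infinity. This yields $dN\log q\le dN\log q-(\log2)/s$, a contradiction.
\end{proof}

We turn to the construction of words that never merge when $q$ is algebraic. Let $\gamma\ne q$ be a conjugate of $q$
with $|\gamma|>1$. For a binary sequence $a$, put $\val_\gamma(a)=\sum_{i\ge1}a_i\gamma^{-i}$.

\begin{definition}
  A point $x\in I$ is \emph{pinched} at $\gamma$ if $\val_\gamma$ takes the same value on all the proper expansions of
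  $x$.
\end{definition}

\begin{lemma}\label{lem:conjugate}
  If $x\in I$ is not pinched at $\gamma$, then two words that never merge are admissible at $x$.
\end{lemma}
\begin{proof}
  Take proper expansions $a$ and $b$ of $x$ with different values at $\gamma$. Choose $n$ such that
  \begin{equation*}
    \left|\sum_{i=1}^n(a_i-b_i)\gamma^{-i}\right|>\frac{|\gamma|^{-n}}{|\gamma|-1}.
  \end{equation*}
  The right side bounds the contribution of any further digits. So however the prefixes of length $n$ of $a$ and $b$
  are extended to words of equal length, the difference of the corresponding integer polynomials does not vanish at
  $\gamma$. It then does not vanish at the conjugate $q$.
\end{proof}

\begin{lemma}\label{lem:pinched}
  Let $q<\varphi$. No point of $I$ is pinched at $\gamma$ if $|\gamma|>q$, if $\gamma$ is real and less than $-1$, or if
  $(|\gamma|^2-1)(|\gamma-2|^2-1)>1$.
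\end{lemma}
\begin{proof}
  Assume that the set $Z$ of pinched points is nonempty, and let $f(x)$ be the common value of $\val_\gamma$ on the
  proper expansions of $x\in Z$. The function $f$ is bounded. If the digit $a$ is admissible at $x\in Z$, then
  \begin{equation}\label{eq:f}
    qx-a\in Z\quad\text{and}\quad f(qx-a)=\gamma f(x)-a.
  \end{equation}
  By Lemma~\ref{lem:switch}, there is a point $z_0\in Z\cap S$.

  Suppose first that $|\gamma|>q$. Consider an interval $[x,x']$ with endpoints in $Z$, and call $f(x')-f(x)$ its
  increment. If some digit is admissible at both endpoints, we replace the interval by its image under that digit.
  Otherwise $x\le1/q$ and $x'\ge M/q$, and we split the interval and replace it by $T_0([x,z_0])$ and $T_1([z_0,x'])$.
  In both cases, the total length is multiplied by $q$, and the total increment by $\gamma$ because of \eqref{eq:f}.
  Repeat this on all the intervals obtained. Only intervals containing $S$ are split, so at most $q^iM/|S|$ splittings
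  occur in the $i$th round. After $n$ rounds, we have $O(q^n)$ intervals, each with a bounded increment. Hence
  $|\gamma|^n|f(x')-f(x)|=O(q^n)$, and $f$ is constant on $Z$. But \eqref{eq:f} gives $f(qz_0)-f(qz_0-1)=1$.

  For the other two cases, put $\mu=1/(\gamma-1)$, $\kappa=1-\mu=(\gamma-2)\mu$, and $F=2f-\mu$. By \eqref{eq:f}, the
  digit $0$ changes $F$ into $\gamma F+1$, so it multiplies $F+\mu$ by $\gamma$. Similarly, the digit $1$ changes $F$
  into $\gamma F-1$ and multiplies $F-\mu$ by $\gamma$. Let $z\in Z\cap S$. We have $T_1(z)<M-1<M/q$ and
  $T_0(z)>1/q$. By Lemma~\ref{lem:switch}, some words $10^a$ and $01^b$ lead from $z$ to points $z'$ and $z''$ of
  $Z\cap S$. Then
  \begin{equation*}
    F(z')+\mu=\gamma^a(\gamma F(z)-\kappa),\qquad F(z'')-\mu=\gamma^b(\gamma F(z)+\kappa).
  \end{equation*}
  Let $H$ be the supremum of $|F|$ on $Z\cap S$. Since $|\gamma|>1$, we obtain for both signs
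  \begin{equation}\label{eq:H}
    |\gamma F(z)\pm\kappa|\le H+|\mu|\qquad\text{for all }z\in Z\cap S.
  \end{equation}
  If $\gamma<-1$, then all these numbers are real, and \eqref{eq:H} gives $|\gamma|H+|\kappa|\le H+|\mu|$. This is
  impossible because $|\kappa|>|\mu|$. In general, \eqref{eq:H} and the parallelogram law give
  $|\gamma|^2H^2+|\kappa|^2\le(H+|\mu|)^2$, that is,
  \begin{equation*}
    (|\gamma|^2-1)H^2-2|\mu|H+|\mu|^2(|\gamma-2|^2-1)\le0.
  \end{equation*}
  The discriminant of this quadratic polynomial in $H$ must be nonnegative, which means that
  $(|\gamma|^2-1)(|\gamma-2|^2-1)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
  By Lemma~\ref{lem:dense}, it suffices to prove that $R(x)$ is dense for all $x\in I$.

  In case (i), distinct words of the same length never merge. By Lemma~\ref{lem:switch}, each point of $I$ has an
  admissible word $w$ leading to $S$. The words $w0$ and $w1$ are admissible, and Proposition~\ref{pro:dense} applies.

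  In case (iii), we have $\gamma\ne q$ and $|\gamma|>1$. Indeed, $|\gamma|$ and $|\gamma-2|$ cannot both be less than
  $1$, so the inequality in (iii) forces both to exceed $1$. We conclude by Lemmas~\ref{lem:pinched} and
  \ref{lem:conjugate} and Proposition~\ref{pro:dense}.

  In case (ii), we may assume that $q$ satisfies a relation, so that it is an algebraic integer. If it has a conjugate
  of modulus greater than $q$, then we conclude as in case (iii). Otherwise, its minimal polynomial has $k\ge2$ roots of
  maximal modulus, one of which is $q$. By a theorem of Boyd \cite{Boyd}, an irreducible integer polynomial with exactly
  $k$ roots of maximal modulus, one of them real and positive, is a polynomial in $x^k$. Hence $1,q,\ldots,q^{k-1}$ are
  linearly independent over $\Q(q^k)$. Grouping the terms of a relation by their exponents modulo $k$, we see that
  $q^k$ is a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$. Thus $q^k<2$ and $q<\sqrt2$. Since $q$ is
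  not a Pisot number, Theorem~\ref{thm:sqrt2} and Lemma~\ref{lem:dense} apply.
\end{proof}

Together with Example~\ref{exa:golden}, this gives a complete answer outside the Perron numbers.

\begin{corollary}
  Suppose that $q\in(1,2)$ is not a Perron number. Every $x\in I$ has a universal expansion if and only if $q<\varphi$.
\end{corollary}

\begin{corollary}
  Under the hypotheses of Theorem~\ref{thm:universal}, and in particular for $q=3/2$, the set
  $\{\sum_{i=0}^ne_iq^i\mid n\ge0,\ e_i\in\{-1,1\}\}$ is dense in $\R$.
\end{corollary}
\begin{proof}
  Let $G$ be the closure of this set. For a word $u$ of length $n\ge1$, we have
  $2T_u(M/2)-M=\sum_{i=1}^n(1-2u_i)q^{n-i}$. Since $R(M/2)$ is dense in $I$, the set $G$ contains $[-M,M]$. Moreover,
  $qG\pm1\subset G$. So if $G$ contains $[-t,t]$ with $t\ge1$, then it contains $[-qt-1,qt+1]$.
\end{proof}

\begin{remark}
  We do not know whether Theorem~\ref{thm:universal} holds for every non-Pisot number below $\varphi$. Above $\varphi$,
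  the set $R(M/2)$ can be finite for a non-Pisot base, for instance for the largest real root of $x^4-x^3-x^2-x+1$; see
  \cite{BH}.
\end{remark}

\section{Gaps beyond \texorpdfstring{$\sqrt2$}{sqrt 2}}\label{sec:garsia}
Theorem~\ref{thm:universal} lets us reach any interval from any point, but it does not control the number of steps.
Such control is what $L(q)=0$ requires. When all the conjugates of $q$ are expanding and the norm is $\pm2$, it can be
recovered by evaluating the digits at all the conjugates at once. We use the following result on self-affine tiles.

\begin{proposition}[Lagarias and Wang \cite{LW}]\label{pro:tile}
  Let $Q$ be an integer $d\times d$ matrix whose characteristic polynomial is irreducible and whose eigenvalues have
  modulus greater than $1$. Let $\mathcal D$ be a complete set of representatives of $\Z^d/Q\Z^d$ that contains $0$ and
  lies in no proper $Q$-invariant sublattice of $\Z^d$. Then the set
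  $\mathcal T=\{\sum_{i\ge1}Q^{-i}d_i\mid d_i\in\mathcal D\}$ is the closure of its interior, and its translates by
  $\Z^d$ cover $\R^d$ and have disjoint interiors.
\end{proposition}

\begin{theorem}\label{thm:garsia}
  If $q<\varphi$ is a Garsia number, then $L(q)=0$.
\end{theorem}
\begin{proof}
  The ring $\Lambda=\Z[q]$ is a lattice in the real vector space $W=\Q(q)\otimes\R$, on which we fix a norm. Let
  $\pi\colon W\to\R$ be the linear map extending the inclusion of $\Q(q)$ in $\R$. It is onto, and $\pi(qw)=q\pi(w)$.
  We view $X_n$ as a subset of $\Lambda$. Since the norm of $q$ is $\pm2$, the digits $0$ and $1$ represent the two
  classes of $\Lambda/q\Lambda$. Thus Proposition~\ref{pro:tile} applies to multiplication by $q$ and to the set
  $\mathcal T=\{\sum_{i\ge1}a_iq^{-i}\mid a_i\in\{0,1\}\}\subset W$.

  We claim that if $z\in\Lambda$ and $q^{-n}z$ is an interior point of $\mathcal T$, then $z\in X_n$. Indeed, repeated
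  division by $q$ gives $z=z_1+q^nz_2$ with $z_1\in X_n$ and $z_2\in\Lambda$. Then $q^{-n}z\in z_2+\mathcal T$. The
  interior of $\mathcal T$ meets no other translate of $\mathcal T$, so $z_2=0$.

  Choose an open ball $\mathcal B$ of radius $\eta$ such that the concentric ball of radius $2\eta$ is contained in
  $\mathcal T$. The set $U=\pi(\mathcal B)$ is an open subinterval of $I$. Let $\varepsilon>0$. Since $\pi(\Lambda)$ is
  dense in $\R$, the open sets $\{w\in W\mid0<\pi(w-z)<\varepsilon\}$, for $z\in\Lambda$, cover $W$. Finitely many of
  them cover a bounded fundamental domain of $\Lambda$. Hence there is a constant $c$ such that each $w\in W$ has a
  point $z\in\Lambda$ with $\|w-z\|\le c$ and $0<\pi(w-z)<\varepsilon$.

  Apply this to $w=q^nv$ with $v\in\mathcal B$. All the conjugates of $q$ have modulus greater than $1$, so there is
  $n_0$, independent of $v$, such that $\|v-q^{-n}z\|<\eta$ when $n\ge n_0$. By the claim, $z\in X_n$. We have thus
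  shown that
  \begin{equation}\label{eq:U}
    (q^ny-X_n)\cap(0,\varepsilon)\ne\emptyset\qquad\text{for all }y\in U\text{ and }n\ge n_0.
  \end{equation}

  A Garsia number satisfies no relation, so by Theorem~\ref{thm:universal} the open sets $T_u^{-1}(U)$ cover the compact
  interval $[1/q,1]\subset I$. Finitely many words $u$ suffice, say of length at most $m_0$. Let $x\in[1/q,1]$ and
  $n\ge n_0+m_0$. There are $m\le m_0$ and $z_1\in X_m$ such that $y=q^mx-z_1\in U$. By \eqref{eq:U}, there is
  $z_2\in X_{n-m}$ such that
  \begin{equation*}
    q^nx-(q^{n-m}z_1+z_2)=q^{n-m}y-z_2\in(0,\varepsilon),
  \end{equation*}
  and $q^{n-m}z_1+z_2\in X_n$. Every sufficiently large real number has the form $q^nx$ with such $x$ and $n$, so it is
  within $\varepsilon$ of $X$. As $\varepsilon$ is arbitrary, $L(q)=0$.
\end{proof}

\begin{example}
  The polynomial $x^3-x-2$ is irreducible and has one real root $q\approx1.5214$. Its other two roots have modulus
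  $\sqrt{2/q}>1$. Hence $q$ is a Garsia number in $(\sqrt2,\varphi)$, and $L(q)=0$.
\end{example}

We have no analogue of \eqref{eq:U} for other bases above $\sqrt2$. In particular, we cannot decide whether $L(3/2)=0$.

\end{document}
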